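\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\trees}{\mathcal{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Fix}{\mathrm{Fix}\,}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Guarded recursive types from guarded recursive terms]
{Guarded recursive types from guarded recursive terms:\\
a short proof for sheaf models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
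Birkedal, M{\o}gelberg, Schwinghammer and St{\o}vring showed that sheaves
over a complete Heyting algebra with a well-founded basis model guarded
recursive dependent types. We give a short proof of this theorem and of its
version for enriched categories. The recursive type is taken from the usual
terminal sequence of the functor, and the inverse of its structure map is
obtained as a guarded recursive \emph{term} in a colimit of hom-objects. No
approximate solutions or partial isomorphisms are needed, and the limits used
are ordinary rather than enriched. The argument applies to every model of
guarded recursive terms that has colimits of chains of some limit length,
preserved by the later functor.
\end{abstract}

\maketitle

\section{Introduction}

Guarded recursion provides fixed points at two levels. Contractive maps have
unique fixed points, which interpret recursive terms, and locally contractive
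functors have fixed points up to isomorphism, which interpret recursive
types. The basic existence theorem is due to Birkedal, M{\o}gelberg,
Schwinghammer and St{\o}vring \cite[Theorems 8.5 and 8.6]{BMSS}. It says that
if $A$ is a complete Heyting algebra with a well-founded basis, then both
kinds of fixed point exist in every slice of the topos $\Sh(A)$, and that
locally contractive endofunctors have fixed points on every
$\Sh(A)$-enriched category that is complete in the ordinary sense.

In \cite{BMSS} the two levels are treated by separate inductions, and the one
for types is much the harder. In this paper we show that it can be dropped:
the result for types follows from the result for terms by a short
calculation. We first outline the argument, then compare it with earlier
proofs, and finally list what is new.

\subsection{Overview of the technical development}

Any endofunctor $F$ of a complete category $\CC$ has a terminal sequence
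$1\leftarrow F1\leftarrow F^21\leftarrow\cdots$, continued through the
ordinals by taking limits. Write $X_\alpha$ for its objects and let
$L=X_\lambda$ for a limit ordinal $\lambda$. We want to invert the canonical
map $\ell\colon FL\to L$. Consider
\[
  D(Y)=\colim_{\alpha<\lambda}\CC(X_\alpha,Y),
\]
the object of germs of maps from the sequence to $Y$. For an algebra
$y\colon FY\to Y$, the operation $g\mapsto y\circ Fg$ takes maps out of
$X_\alpha$ to maps out of $X_{\alpha+1}$. On germs this shift of index
disappears, and we have an \emph{endomorphism} of $D(Y)$. If the later
functor $\later$ preserves the colimit, this endomorphism is contractive and
so has a unique fixed point. For the algebra $\ell$, existence of the fixed
point gives a map $L\to FL$, and uniqueness shows that it is inverse to
$\ell$. The details are in Section~\ref{sec:types}.

To apply this to a slice of $\Sh(A)$ we need two facts, both proved in
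Section~\ref{sec:sheaves}. The slice models guarded recursive terms; this is
the only place where well-foundedness of the basis is used. Its later functor
preserves colimits of long enough chains; this holds because $A$ is a set.
The proof uses the definitions of \cite{BMSS} but none of its results. We
take for granted only basic sheaf theory \cite{MM} and the definition of the
terminal sequence.

\subsection{Related work}

The proof in \cite[Section 8.2]{BMSS} also takes a transfinite inverse limit,
but it measures the progress made at each step. It assigns ordinals to the
elements of $A$, introduces isomorphisms up to an element and up to an
ordinal, shows that $F$ improves these, and then establishes four statements
by a simultaneous transfinite induction. It also translates local
contractiveness from sheaves to presheaves, and compares two enrichments of
each slice. None of these steps occurs here. Stepanenko and Timany \cite{ST}
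give a mechanized construction for presheaves over ordinals, which again uses
ordinal-indexed partial isomorphisms. The same device is used over $\omega$
by Lemonnier \cite{Lem}.

The predecessor map on $A$, and the fixed point theorem for terms when $A$
comes from a topological space, are due to Di Gianantonio and Miculan
\cite{DM}. Other treatments of terms are given by Milius and Litak \cite{ML}
and by Palombi and Sterling \cite{PS}. Our Proposition~\ref{prop:terms} is
the well-founded induction of \cite{DM,BMSS}, arranged so that it covers all
slices at once.

Birkedal and M{\o}gelberg \cite{BM} also obtain recursive types from
recursive terms, by taking fixed points on a universe. That method applies to
type operators given by maps on a universe. We take fixed points in objects
built from homs, and so can treat an arbitrary complete enriched category.

The terminal sequence is the dual of a construction of Ad\'amek
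\cite{Adamek}; see also \cite{Barr,Worrell}. Using an enrichment to make an
inverse limit converge is the idea of the limit-colimit coincidence of Scott
and of Smyth and Plotkin \cite{SP}, and of its metric counterparts
\cite{AmR,BST}. Our equation~\eqref{eq:id} plays the role of their
description of the identity as a limit of approximations. The formula for $D$
is Grothendieck's formula for maps out of a pro-object. In those terms, we
apply to the pro-object $(X_\alpha)_{\alpha<\lambda}$ the familiar argument
that a fixed point of a locally contractive functor is an initial algebra
\cite[Section 7]{BMSS}. Unique solvability in every algebra is also the
defining property of recursive coalgebras, which Ad\'amek, Milius and Moss
\cite{AMM} use to construct initial algebras under different hypotheses.

\subsection{Summary of contributions}

We
\begin{itemize}
\item prove the existence theorems of \cite{BMSS} at full strength, with no
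  analysis of approximate solutions (Theorems~\ref{thm:main}
  and~\ref{thm:enriched});
\item use only ordinary limits in doing so, whereas one step of the original
  argument treats limits as enriched (Remark~\ref{rem:limits});
\item give a condition on an abstract model of guarded recursive terms under
  which it also models guarded recursive types (Theorem~\ref{thm:general}).
\end{itemize}

\section{Models of guarded recursion}
\label{sec:models}

This section fixes notation and recalls the definitions of
\cite[Sections 6 and 7]{BMSS}.

\begin{defi}\label{def:terms}
Let $\E$ be a category with finite products, $\later\colon\E\to\E$ a functor
preserving finite limits, and $\nxt\colon\id\to\later$ a natural
transformation. A morphism is \emph{contractive} if it has the form
$f\circ\nxt$. We call $\E$ a \emph{model of guarded recursive terms} if every
contractive endomorphism $c\colon X\to X$ has exactly one fixed point, that
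is, one $x\colon 1\to X$ with $c\circ x=x$.
\end{defi}

\begin{exa}\label{ex:trees}
The topos of trees $\trees$ has as objects the diagrams of sets
$X(1)\leftarrow X(2)\leftarrow\cdots$. The functor $\later$ puts a singleton
in front of such a diagram, and $\nxt$ is given by the restriction maps.
\end{exa}

For an $\E$-enriched category $\CC$ we write $\CC(X,Y)$ for the hom-objects
and $\CC_0$ for the underlying ordinary category, whose morphisms $X\to Y$
are the morphisms $1\to\CC(X,Y)$ of $\E$. We say that $\CC$ is
\emph{complete} if $\CC_0$ is. Since $\later$ preserves products, applying it
to hom-objects, composition and identities gives an enriched category
$\later\CC$ with the same objects, and $\nxt$ gives an enriched functor
$\CC\to\later\CC$.

\begin{defi}
An enriched functor $F\colon\CC\to\DD$ is \emph{locally contractive} if
$F=G\circ\nxt$ for an enriched functor $G\colon\later\CC\to\DD$. The category
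$\CC$ is \emph{contractively complete} if for every locally contractive
$F\colon\CC\to\CC$ there is an object $X$ with $FX\cong X$ in $\CC_0$.
\end{defi}

For $u\colon X'\to X$ in $\CC_0$, write $u^*\colon\CC(X,Y)\to\CC(X',Y)$ for
precomposition with $u$. In $\later\CC$, precomposition with $\nxt(u)$ is
$\later(u^*)$. As $G$ preserves composition and sends $\nxt(u)$ to $Fu$, its
components $G_{X,Y}\colon\later\CC(X,Y)\to\DD(FX,FY)$ satisfy
\begin{equation}\label{eq:G}
  G_{X',Y}\circ\later(u^*)=(Fu)^*\circ G_{X,Y}.
\end{equation}

Dependent types are interpreted in slices. If $\E$ has pullbacks and
$q\colon X\to I$ is an object of $\E/I$, we put
\[
  \later_I X=I\times_{\later I}\later X,
\]
the pullback of $\later q$ along $\nxt\colon I\to\later I$. The map $\nxt$ of
the slice is $\langle q,\nxt\rangle\colon X\to\later_IX$.

\begin{defi}
A model of guarded recursive terms is a \emph{model of guarded recursive
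types} if it is cartesian closed and is contractively complete when enriched
over itself. It is a \emph{model of guarded recursive dependent types} if it
is locally cartesian closed and each slice $\E/I$, equipped with $\later_I$,
is a model of guarded recursive types.
\end{defi}

\section{From recursive terms to recursive types}
\label{sec:types}

The aim of this section is to prove the following theorem. Limit ordinals are
nonzero, and a $\lambda$-chain is a diagram indexed by the ordinals below
$\lambda$.

\begin{thm}\label{thm:general}
Let $\E$ be a model of guarded recursive terms and let $\lambda$ be a limit
ordinal. Suppose that $\E$ has colimits of $\lambda$-chains and that $\later$
preserves them. Then every complete $\E$-enriched category is contractively
complete.
\end{thm}

Fix a complete $\E$-enriched category $\CC$ and a locally contractive
endofunctor $F=G\circ\nxt$ of $\CC$.

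\subsection{The terminal sequence}

Like any endofunctor of a complete category, $F$ has a terminal sequence in
$\CC_0$ \cite{Adamek,Barr,Worrell}. This is a diagram of objects $X_\alpha$,
indexed by ordinals, and morphisms
$x_{\beta,\alpha}\colon X_\beta\to X_\alpha$ for $\alpha\le\beta$, such that
\[
  X_{\alpha+1}=FX_\alpha,\qquad x_{\beta+1,\alpha+1}=Fx_{\beta,\alpha},
\]
and such that $(x_{\gamma,\alpha})_{\alpha<\gamma}$ is a limiting cone when
$\gamma$ is zero or a limit. (For such $\gamma$, the map
$x_{\gamma+1,\gamma}$ is induced by the cone
$(x_{\alpha+1,\alpha}\circ Fx_{\gamma,\alpha})_{\alpha<\gamma}$.) Put
\[
  L=X_\lambda,\qquad \pi_\alpha=x_{\lambda,\alpha},\qquad
  \ell=x_{\lambda+1,\lambda},\qquad x_\alpha=x_{\alpha+1,\alpha}.
\]
Thus $\ell\colon FL\to L$ and $x_\alpha\colon FX_\alpha\to X_\alpha$ are
$F$-algebras, and for $\alpha<\lambda$ we have
\begin{equation}\label{eq:proj}
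  \pi_{\alpha+1}\circ\ell=F\pi_\alpha,
  \qquad
  \pi_\alpha\circ\ell=x_\alpha\circ F\pi_\alpha .
\end{equation}
We will show that $\ell$ is invertible.

\subsection{Recursion on germs}

Define a functor $D\colon\CC_0\to\E$ by
\[
  D(Y)=\colim_{\alpha<\lambda}\CC(X_\alpha,Y),
\]
where the connecting maps are the $x_{\beta,\alpha}^*$, and write
$\iota_\alpha$ for the colimit injections. There are morphisms of $\E$,
natural in $Y$,
\begin{align*}
  e&\colon D(Y)\to\CC(L,Y), & e(\iota_\alpha g)&=g\circ\pi_\alpha,\\
  \sigma&\colon D(Y)\to D(FY), & \sigma(\iota_\alpha g)&=\iota_{\alpha+1}(Fg).
\end{align*}
Here $g$ is a generalized element of $\CC(X_\alpha,Y)$, so the formulas
specify the composites with each injection. They define cocones because
$x_{\beta,\alpha}\circ\pi_\beta=\pi_\alpha$ and
$Fx_{\beta,\alpha}=x_{\beta+1,\alpha+1}$.

\begin{lem}\label{lem:sigma}
The morphism $\sigma$ is contractive, and
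$e(\sigma d)\circ\ell=F(e\,d)$ for all $d\colon 1\to D(Y)$.
\end{lem}

\begin{proof}
By \eqref{eq:G}, the maps
$\iota_{\alpha+1}\circ G_{X_\alpha,Y}\colon\later\CC(X_\alpha,Y)\to D(FY)$
form a cocone. Since $\later$ preserves the colimit, they induce
$\tau\colon\later D(Y)\to D(FY)$. Then $\sigma=\tau\circ\nxt$, because
\[
  \tau\circ\nxt\circ\iota_\alpha
  =\tau\circ\later\iota_\alpha\circ\nxt
  =\iota_{\alpha+1}\circ G_{X_\alpha,Y}\circ\nxt
  =\sigma\circ\iota_\alpha .
\]
The two sides of the stated equation are given by morphisms
$D(Y)\to\CC(FL,FY)$. These agree on each injection, since
$Fg\circ\pi_{\alpha+1}\circ\ell=F(g\circ\pi_\alpha)$ by \eqref{eq:proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:sigma}, for each algebra $y\colon FY\to Y$ the endomorphism
$D(y)\circ\sigma$ of $D(Y)$ is contractive, and so has a unique fixed point.
Let $d\colon1\to D(L)$ be the fixed point for the algebra $\ell$.

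For $\alpha<\lambda$, both $D(\pi_\alpha)\,d$ and $\iota_\alpha(\id)$ are
fixed points for the algebra $x_\alpha$. Indeed, by naturality of $\sigma$
and \eqref{eq:proj},
\[
  D(x_\alpha)\,\sigma\,D(\pi_\alpha)\,d
  =D(x_\alpha\circ F\pi_\alpha)\,\sigma\,d
  =D(\pi_\alpha)\,D(\ell)\,\sigma\,d
  =D(\pi_\alpha)\,d,
\]
while
$D(x_\alpha)\,\sigma\,\iota_\alpha(\id)=\iota_{\alpha+1}(x_\alpha)
=\iota_\alpha(\id)$. So they are equal, and applying $e$ gives
$\pi_\alpha\circ e(d)=\pi_\alpha$. The $\pi_\alpha$ form a limiting cone in
$\CC_0$, hence
\begin{equation}\label{eq:id}
  e(d)=\id_L .
\end{equation}
Now let $t=e(\sigma d)\colon L\to FL$. By naturality of $e$ and
Lemma~\ref{lem:sigma},
\[
  \ell\circ t=e(D(\ell)\,\sigma\,d)=e(d)=\id_L,
  \qquad
  t\circ\ell=F(e\,d)=\id_{FL}. \qedhere
\]
\end{proof}

\begin{exa}
Colimits in $\trees$ are pointwise, so the functor $\later$ of
Example~\ref{ex:trees} preserves colimits of $\omega$-chains. We may
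therefore take $\lambda=\omega$, and recover the usual solution
$\lim_nF^n1$.
\end{exa}

\section{Sheaf models of guarded recursion}
\label{sec:sheaves}

Let $A$ be a complete Heyting algebra with a \emph{well-founded basis} $K$.
This means that $K\subseteq A$ has no infinite strictly descending sequence
and that $a=\bigvee\{k\in K\mid k\le a\}$ for all $a\in A$. A presheaf $X$ on
$A$ is a sheaf if the map $X(\bigvee B)\to\lim_{b\in B}X(b)$ is a bijection
for every downward closed $B\subseteq A$. The category $\Sh(A)$ and its
slices are complete, cocomplete and locally cartesian closed, and the
associated sheaf functor $\mathbf a$ preserves colimits and finite limits
\cite{MM}.

As in \cite{DM,BMSS}, define
\[
  p(a)=\bigvee\{k\in K\mid k<a\},\qquad
  \later X=\mathbf a(X\circ p),\qquad
  \nxt_a(x)=\eta_a(x|_{pa}),
\]
where $\eta\colon X\circ p\to\later X$ is the unit of sheafification. Note
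that $p$ is monotone and that $pa\le a$. We can now state the two theorems of
\cite{BMSS}.

\begin{thm}\label{thm:main}
$\Sh(A)$ is a model of guarded recursive dependent types. In particular, so
are $\trees$ and all toposes of presheaves on well-founded partial orders.
\end{thm}

\begin{thm}\label{thm:enriched}
Every $\Sh(A)$-enriched category whose underlying category is complete is
contractively complete.
\end{thm}

We prove them by checking the hypotheses of Theorem~\ref{thm:general} for an
arbitrary slice of $\Sh(A)$.

\subsection{Recursive terms}

\begin{prop}\label{prop:terms}
Each slice $\Sh(A)/I$ is a model of guarded recursive terms.
\end{prop}

\begin{proof}
The functor $\later$ preserves finite limits because $\mathbf a$ and
precomposition with $p$ do. Hence so does $\later_I$, which is the composite
\begin{equation}\label{eq:slice}
  \Sh(A)/I\xrightarrow{\ \later\ }\Sh(A)/\later I
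  \xrightarrow{\ \text{pullback along }\nxt\ }\Sh(A)/I .
\end{equation}

Let $f\colon\later_IX\to X$ be a morphism over $I$, and let the subsheaf
$S\subseteq X$ be the equalizer of $f\circ\nxt$ and the identity. The fixed
points of $f\circ\nxt$ in the slice are the sections of $S\to I$, so it is
enough to show that $S\to I$ is an isomorphism. Write $S_i$ for the fibre of
$S(a)\to I(a)$ over $i\in I(a)$.

We claim that restriction $S_i\to S_{i|_{pa}}$ is a bijection. If
$y\in X(pa)$ lies over $i|_{pa}$, then $(i,\eta_ay)\in(\later_IX)(a)$, and we
put $\varphi(y)=f_a(i,\eta_ay)$. By definition, $S_i$ consists of the
$x\in X(a)$ over $i$ with $x=\varphi(x|_{pa})$, so restriction is injective.
If $y\in S_{i|_{pa}}$, then naturality of $f$ and $\eta$ gives
\[
  \varphi(y)|_{pa}=f_{pa}\bigl(i|_{pa},\eta_{pa}(y|_{ppa})\bigr)=y .
\]
Thus $\varphi(y)$ lies in $S_i$ and restricts to $y$, which proves the claim.

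Call $a$ \emph{good} if $S(b)\to I(b)$ is a bijection for all $b\le a$. By
the claim and monotonicity of $p$, if $pa$ is good then so is $a$. Any join
of good elements, including the empty join, is good: an element $b$ below it
is by distributivity the join of the good elements below $b$, and $S$ and $I$
are sheaves. Since $pk$ is the join of the basis elements strictly below $k$,
well-founded induction shows that every $k\in K$ is good. Hence the top
element $\bigvee K$ is good.
\end{proof}

\subsection{Recursive types}

\begin{prop}\label{prop:colimits}
Let $\lambda$ be an infinite regular cardinal greater than the cardinality of
$A$. Then each $\later_I$ preserves colimits of $\lambda$-chains.
\end{prop}

\begin{proof}
In the category of sets, colimits of $\lambda$-chains commute with limits of
diagrams of size less than $\lambda$ \cite[Chapter 1]{AR}. The limits in the
sheaf condition are of this size, so colimits of $\lambda$-chains in $\Sh(A)$
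are computed pointwise. Precomposition with $p$ preserves pointwise colimits
and $\mathbf a$ preserves all colimits, so $\later$ preserves colimits of
$\lambda$-chains. The same then holds for the first functor in
\eqref{eq:slice}, as colimits in slices are computed in $\Sh(A)$. The second
functor has a right adjoint, and so preserves all colimits.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:enriched}]
By Propositions~\ref{prop:terms} and~\ref{prop:colimits},
Theorem~\ref{thm:general} applies to $\E=\Sh(A)/I$ for every $I$. Taking
$I=1$ gives Theorem~\ref{thm:enriched}. Taking any $I$, and $\Sh(A)/I$ itself
as the enriched category, gives the first part of Theorem~\ref{thm:main}.

For the second part, recall that presheaves on a partial order $P$ are
equivalent to sheaves on the complete Heyting algebra of downward closed
subsets of $P$. The principal ones form a basis isomorphic to $P$. A
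principal subset is covered only by its maximal sieve, so $\mathbf a$ does
not change values there, and $\later X(w)=\lim_{v<w}X(v)$ for $w\in P$. For
$P=\omega$ this is the functor of Example~\ref{ex:trees}.
\end{proof}

\begin{rem}\label{rem:limits}
Theorem~\ref{thm:enriched} is stated in \cite{BMSS} for ordinary
completeness, as it is here. The proof given there uses that if the maps in
an inverse chain are invertible at some stage, then so are the projections
from its limit. This is true when the functors $\CC(Y,-)$ into $\Sh(A)$
preserve limits, as they do for slices, but it does not follow from
completeness of $\CC_0$. For example, let $\CC_0$ be the complete lattice
$c_0>c_1>\cdots>\bot$. Enrich it over $\trees$ by using the given order at
stages $n\ge2$, and at stage $1$ the coarser preorder in which all the $c_i$
are equivalent and lie strictly above $\bot$. At stage $1$ the maps
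$c_{i+1}\to c_i$ are invertible, but the projections $\bot\to c_i$ are not.
The issue does not arise in Section~\ref{sec:types}, where the universal
property of $L$ is applied only to morphisms of $\CC_0$.
\end{rem}

\section{Mixed variance and parameters}

The proof of the existence theorems is now complete. Applications also need
equations of mixed variance with parameters. These reduce to the covariant
case by the method of Freyd \cite{Freyd90,Freyd91}, as in
\cite[Section 7]{BMSS}. The reduction is not new, and we include it only to
keep the account self-contained.

Let $\E$ be a cartesian closed model of guarded recursive terms. Then fixed
points may depend on parameters: for $f\colon W\times\later X\to X$ there is
a unique $h\colon W\to X$ with $h(w)=f(w,\nxt(h\,w))$. To see this, apply
Definition~\ref{def:terms} to $X^W$, using the map $\later(X^W)\to X^W$ that
sends $k$ to the function
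$w\mapsto f(w,\later(\mathrm{ev})(k,\nxt\,w))$. An enriched functor on
$\DD\times\BB$ is \emph{locally contractive in the last variable} if it
factors through $\id\times\nxt\colon\DD\times\BB\to\DD\times\later\BB$.

\begin{lem}\label{lem:param}
Let $\BB$ be contractively complete and let $T\colon\DD\times\BB\to\BB$ be
locally contractive in the last variable. Up to isomorphism there is exactly
one enriched $M\colon\DD\to\BB$ with $T\circ\langle\id,M\rangle\cong M$. If
$T$ is locally contractive, so is $M$.
\end{lem}

\begin{proof}
For each object $P$ choose an object $MP$ and an isomorphism
$\phi_P\colon T(P,MP)\to MP$. For any two such choices $(M,\phi)$ and
$(M',\phi')$ there are unique maps $m\colon\DD(P,Q)\to\BB(MP,M'Q)$ with
\[
  m(u)=\phi'_Q\circ T(u,m(u))\circ\phi_P^{-1}.
\]
By uniqueness, $m(v)\circ m(u)=m(v\circ u)$ for any three choices, and
$m(\id)=\id$ when the two choices coincide. So equal choices make $M$ an
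enriched functor, in the only way for which $\phi$ is natural, and for
different choices the maps $m(\id)$ form a natural isomorphism $M\cong M'$.
If $T=G\circ(\nxt\times\nxt)$, apply this construction to
$G\circ(\id\times\nxt)\colon\later\DD\times\BB\to\BB$. The resulting functor,
precomposed with $\nxt$, is $M$.
\end{proof}

Let $\BB=\CC^{\op}\times\CC$, and for $P$ in $\BB^n$ let $P^\dagger$ be
obtained by exchanging the entries of each pair. For $H\colon\BB^n\to\CC$
define $\widetilde H\colon\BB^n\to\BB$ by
$\widetilde H(P)=(H(P^\dagger),H(P))$.

\begin{prop}\label{prop:mixed}
Let $\CC$ be contractively complete and let $F\colon\BB^n\times\BB\to\CC$ be
locally contractive in the last variable. Up to isomorphism there is exactly
one enriched $\Fix F\colon\BB^n\to\CC$ with
$F\circ\langle\id,\widetilde{\Fix F}\rangle\cong\Fix F$. If $F$ is locally
contractive, so is $\Fix F$.
\end{prop}

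\begin{proof}
First, $\BB$ is contractively complete. Given a locally contractive
endofunctor $\langle T_1,T_2\rangle$, Lemma~\ref{lem:param} provides
$N\colon\CC^{\op}\to\CC$ with $T_2(X,NX)\cong NX$. The functor
$X\mapsto T_1(X,NX)$ is the opposite of a locally contractive endofunctor of
$\CC$. It therefore has a fixed point $X$, and $(X,NX)$ is a fixed point of
$\langle T_1,T_2\rangle$.

Now let $M=\langle M^-,M^+\rangle$ be the solution that Lemma~\ref{lem:param}
gives for $\widetilde F$. The functor $P\mapsto M(P^\dagger)^\dagger$ is a
solution too, so $M\cong\widetilde{M^+}$, and we can take $\Fix F=M^+$. If
$H$ also satisfies the equation for $F$, then $\widetilde H$ satisfies the
one for $\widetilde F$, so $H\cong M^+$. The last assertion follows from that
of the lemma.
\end{proof}

By Theorem~\ref{thm:main}, Proposition~\ref{prop:mixed} applies with
$\E=\CC=\Sh(A)/I$ for every sheaf $I$.

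\section{Conclusion and Future Work}

We have derived the existence of guarded recursive types from the unique
fixed point property for terms, assuming that $\later$ preserves colimits of
chains of some limit length. For sheaves over a complete Heyting algebra with
a well-founded basis this assumption holds for reasons of size, in all slices
at once.

The ordinal $\lambda$ of Proposition~\ref{prop:colimits} can be larger than
the rank of $A$ at which the construction of \cite{BMSS} stops. This does not
affect the theorems, or the solution, which is unique up to isomorphism. It
does make the proof rely on regular cardinals. It would be interesting to
know whether another indexing of the terminal sequence makes the argument
work over a general base topos, as in the setting of \cite{PS}.

\begin{thebibliography}{99}

\bibitem{Adamek}
J.~Ad\'amek. Free algebras and automata realizations in the language of
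categories. \emph{Comment. Math. Univ. Carolin.}, 15(4):589--602, 1974.

\bibitem{AMM}
J.~Ad\'amek, S.~Milius, and L.~S. Moss. Initial algebras without iteration.
In \emph{CALCO 2021}, LIPIcs 211, pages 5:1--5:20, 2021.

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible
Categories}. Cambridge University Press, 1994.

\bibitem{AmR}
P.~America and J.~Rutten. Solving reflexive domain equations in a category of
complete metric spaces. \emph{J. Comput. System Sci.}, 39:343--375, 1989.

\bibitem{Barr}
M.~Barr. Algebraically compact functors. \emph{J. Pure Appl. Algebra},
82:211--231, 1992.

\bibitem{BM}
L.~Birkedal and R.~E. M{\o}gelberg. Intensional type theory with guarded
recursive types qua fixed points on universes. In \emph{LICS 2013}.

\bibitem{BMSS}
L.~Birkedal, R.~E. M{\o}gelberg, J.~Schwinghammer, and K.~St{\o}vring. First
steps in synthetic guarded domain theory: step-indexing in the topos of
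trees. \emph{Log. Methods Comput. Sci.}, 8(4:1):1--45, 2012.

\bibitem{BST}
L.~Birkedal, K.~St{\o}vring, and J.~Thamsborg. The category-theoretic
solution of recursive metric-space equations. \emph{Theoret. Comput. Sci.},
411:4102--4122, 2010.

\bibitem{DM}
P.~Di~Gianantonio and M.~Miculan. Unifying recursive and co-recursive
definitions in sheaf categories. In \emph{FoSSaCS 2004}, LNCS 2987.

\bibitem{Freyd90}
P.~Freyd. Recursive types reduced to inductive types. In \emph{LICS 1990}.

\bibitem{Freyd91}
P.~Freyd. Algebraically complete categories. In \emph{Category Theory (Como,
1990)}, Lecture Notes in Mathematics 1488. Springer, 1991.

\bibitem{Lem}
L.~Lemonnier. Non-cartesian guarded recursion with daggers.
arXiv:2409.14591, 2024.

\bibitem{MM}
S.~Mac~Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer,
1992.

\bibitem{ML}
S.~Milius and T.~Litak. Guard your daggers and traces: properties of guarded
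(co-)recursion. \emph{Fund. Inform.}, 150, 2017. arXiv:1603.05214.

\bibitem{PS}
D.~Palombi and J.~Sterling. Classifying topoi in synthetic guarded domain
theory. In \emph{MFPS 2022}, ENTICS 1. arXiv:2210.04636.

\bibitem{SP}
M.~B. Smyth and G.~D. Plotkin. The category-theoretic solution of recursive
domain equations. \emph{SIAM J. Comput.}, 11(4):761--783, 1982.

\bibitem{ST}
S.~Stepanenko and A.~Timany. Solving guarded domain equations in presheaves
over ordinals and mechanizing it. In \emph{FSCD 2025}, LIPIcs 337,
article~33, 2025.

\bibitem{Worrell}
J.~Worrell. On the final sequence of a finitary set functor. \emph{Theoret.
Comput. Sci.}, 338:184--199, 2005.

\end{thebibliography}

\end{document}
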